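\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\lra{\longrightarrow}
\def\ol{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{IVHS of plane curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a nonsingular projective curve of genus $g\ge 1$. We show that every non-constant morphism $C\to\bP^2$ has a first order deformation along which the infinitesimal variation of Hodge structure of $C$ has rank $g$. This extends a theorem of Sernesi from nodal curves to irreducible plane curves with arbitrary singularities, and to their multiple covers. The same conclusion holds for every non-constant morphism to a Hirzebruch surface, and for every immersion in a nonsingular projective toric surface. It fails for some nonsingular curves in $\bP^r$, for each $r\ge 4$.
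\end{abstract}

\section{Introduction}

We work over $\bC$. Throughout, $C$ is a connected nonsingular projective curve of genus $g\ge 1$, and $K$ is a canonical divisor on it.

A first order deformation $\xi\in H^1(C,T_C)$ acts on the Hodge structure of $C$ through the cup product
$$
\xi\,\cdot\,:H^0(C,\omega_C)\lra H^1(C,\cO_C).
$$
This is the \emph{infinitesimal variation of Hodge structure} (IVHS) in the direction $\xi$ (see \cite{Gr83}), and its rank is the \emph{variation} of $\xi$. A general $\xi$ has variation $g$. The problem is to decide whether this value is still reached when $C$ is only allowed to move together with a map to a fixed variety.

Let $\varphi:C\to Y$ be a non-constant morphism to a nonsingular projective variety. Its first order deformations, with $Y$ fixed, are the sections of the normal sheaf $N_\varphi=\varphi^*T_Y/T_C$. The coboundary
$$
\kappa_\varphi:H^0(C,N_\varphi)\lra H^1(C,T_C)
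$$
sends each of them to the underlying deformation of $C$. As in \cite{Se25}, we say that $\varphi$ has \emph{maximal variation} if $\im(\kappa_\varphi)$ contains a class of variation $g$.

The basic results for nonsingular curves on surfaces are due to Favale and Pirola, and to Gonz\'alez-Alonso and Torelli.

\begin{theorem}\label{T:smooth}
The inclusion of a nonsingular curve $C\subset Y$ has maximal variation if
\begin{itemize}
\item[(i)] \cite{FP22} $Y=\bP^2$ and $\deg(C)\ge 4$, or
\item[(ii)] \cite{GT24} $Y=\bP^1\times\bP^1$ and $C$ is ample.
\end{itemize}
\end{theorem}

Zhang \cite{Zh25} studied trigonal curves by means of toric Jacobian rings. Sernesi proved maximal variation for coverings of $\bP^1$ \cite[Theorem 1.4]{Se25}, and for plane curves with nodes:

\begin{theorem}[\cite{Se25}, Theorem 1.5]\label{T:nodal}
If $C$ is the normalization of an irreducible nodal plane curve of degree $d\ge 4$, the induced morphism $C\to\bP^2$ has maximal variation.
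\end{theorem}

His proof relies on properties of the jacobian ideal which are special to nodal curves, and he asks for an extension to other singularities. Such singularities are considered in the preprints \cite{Ni1,Ni2,Ni3}, where however maximal variation has other meanings: injectivity of the differential of the period map in the first two, and a rank condition on the dualizing sheaf of the singular curve in the third. We make no use of those statements.

Our main result is that no hypothesis is needed, either on the singularities of the image or on the degree of $C$ over it.

\begin{theorem}\label{T:main}
Every non-constant morphism $\varphi:C\to\bP^2$ has maximal variation. In particular this holds for the normalization of any irreducible plane curve of geometric genus $g\ge 1$.
\end{theorem}

The deformations in question are those of the morphism: they keep the degree and the genus, and need not keep the singularity types of the image. Let $d=\deg\varphi^*\cO(1)$ and let $R_\varphi$ be the divisor of zeros of $d\varphi$. If $\deg(R_\varphi)<3d$ then $H^1(C,N_\varphi)=0$, so the class given by the theorem is tangent to an actual family of morphisms. This is the case, for instance, for normalizations of curves all of whose branches are nonsingular. For more highly ramified maps the theorem is a first order statement.

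The proof uses only two vector fields on $\bP^2$, and so it applies to other toric surfaces.

\begin{theorem}\label{T:toric}
Let $Y$ be a nonsingular projective toric surface. A non-constant morphism $\varphi:C\to Y$ has maximal variation in each of the following cases:
\begin{itemize}
\item[(a)] $h^0(Y,T_Y)>2$, for example $Y$ is a Hirzebruch surface;
\item[(b)] $\varphi(C)$ meets the open torus and its Newton polygon is not centrally symmetric;
\item[(c)] $h^0(C,\cO_C(R_\varphi))=1$, for example $\varphi$ is an immersion.
\end{itemize}
\end{theorem}

Part (a) removes both hypotheses on the curve from Theorem \ref{T:smooth}(ii). Part (c) covers every irreducible nonsingular or nodal curve of positive geometric genus on every such $Y$. Applied to a toric blow-up of $\bP^2$, it also gives equisingular statements. For example, if a plane curve has three non-collinear ordinary multiple points and is nodal elsewhere, then variation $g$ is reached within its equisingular family.

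There is no similar theorem for projective spaces of large dimension.

\begin{prop}\label{P:Pr}
For every $r\ge 4$ there is a nonsingular nondegenerate curve $C\subset\bP^r$ of positive genus whose inclusion does not have maximal variation.
\end{prop}

We do not settle the case of $\bP^3$, nor that of morphisms to toric surfaces satisfying none of (a), (b), (c).

The class of variation $g$ is obtained as a sum of two terms. The first is supported on a general fibre of the logarithmic Gauss map, and is produced by a lemma on trace forms of field extensions. The second is supported on the ramification divisor, and removes the kernel left by the first.

Classes supported on a divisor are studied in \S\ref{S:prelim}, which also contains the proof of Proposition \ref{P:Pr}. The lemma on trace forms is the subject of \S\ref{S:trace}. The two terms are put together in \S\ref{S:pencil}, and Theorems \ref{T:main} and \ref{T:toric} are deduced in \S\ref{S:proof}.

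\section{Cohomological preliminaries}\label{S:prelim}

For a divisor $A$ on $C$ we write $H^0(A)=H^0(C,\cO_C(A))$. The elements of $H^0(K-A)$ and $H^0(2K-A)$ are regarded as differentials and as quadratic differentials.

By Serre duality a class $\xi\in H^1(C,T_C)$ is a linear form on $H^0(2K)$. Its variation is the rank of the symmetric bilinear form
$$
Q_\xi(\alpha,\beta)=\xi(\alpha\beta),\qquad \alpha,\beta\in H^0(K).
$$
The image of $\kappa_\varphi$ is the kernel of $H^1(C,T_C)\to H^1(C,\varphi^*T_Y)$, whose transpose is the map
$$
\mu_\varphi:H^0(C,\varphi^*\Omega^1_Y\otimes\omega_C)\lra H^0(2K)
$$
given by pulling back forms. Hence
\begin{equation}\label{E:ann}
\xi\in\im(\kappa_\varphi)\iff \xi \text{ vanishes on } \im(\mu_\varphi).
\end{equation}

Let $R$ be an effective divisor. As usual (see \cite{CP95}), $\xi$ is said to be \emph{supported on} $R$ if it vanishes on $H^0(2K-R)$. We need to control the variation of such classes when $R$ is not reduced. We start from a standard remark, used in this context also in \cite{FP22}.

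\begin{lemma}\label{L:generic}
Let $\Lambda$ be a vector space of bilinear forms on a product $E\times E'$ of finite dimensional vector spaces, and let $Q\in\Lambda$ have the largest rank among the elements of $\Lambda$. If $Q(a,E')=0$ and $Q(E,a')=0$, then $Q'(a,a')=0$ for all $Q'\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\rho=\rk(Q)$. Choose $\rho$ vectors of $E$ and $\rho$ vectors of $E'$ on which $Q$ has determinant $\delta\ne0$, and add $a$ and $a'$ to the two lists. The corresponding determinant of $Q+tQ'$ has size $\rho+1$, so it is zero for all $t$. Its coefficient of $t$ is $\delta\, Q'(a,a')$.
\end{proof}

\begin{prop}\label{P:support}
Let $R,D,B$ be effective divisors such that
$$
R+D\sim K+B,\qquad B\ne 0,
$$
and such that the support of $R$ is disjoint from those of $D$ and $B$. If $\xi$ is a general class supported on $R$, then the restriction of $Q_\xi$ to $H^0(K-D)$ is nondegenerate.
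\end{prop}

\begin{proof}
Put $H=H^0(K-D)$, and $H_A=H^0(K-D-A)$ for $0\le A\le R$. We first show that
\begin{equation}\label{E:hopf}
\dim H_A+\dim H_{A'}\le\dim H\qquad\text{if } A+A'=R,\quad A,A'\ge0.
\end{equation}
We may assume $H_{A'}\ne0$. We have $K-D-A\sim A'-B$. The constant function $1$ belongs to $H^0(A')$ but not to $H^0(A'-B)$, so $\dim H_A\le h^0(A')-1$. On the other hand, the classical inequality $\dim|L+M|\ge\dim|L|+\dim|M|$ for non-empty linear systems \cite[Ch.~III, \S1]{ACGH} gives
$$
\dim H\ge h^0(A')+\dim H_{A'}-1.
$$
This proves \eqref{E:hopf}.

Consider the finitely many pairs of effective divisors $(A,A')$ with $A+A'\le R$. Since $\xi$ is general, on each $H_A\times H_{A'}$ the form $Q_\xi$ has the largest rank possible for a class supported on $R$. Let $W\subset H_A$ and $W'\subset H_{A'}$ be its left and right kernels there, and set
\begin{align*}
e(A,A')&=\dim H_A+\dim H_{A'}-\rk\big(Q_\xi|_{H_A\times H_{A'}}\big)\\
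&=\dim W+\dim H_{A'}=\dim H_A+\dim W'.
\end{align*}

Suppose that $A+A'+p\le R$ for some point $p$. If $\alpha\in W$ and $\beta\in W'$, then by Lemma \ref{L:generic} every class supported on $R$ vanishes on $\alpha\beta$. This means that $\alpha\beta\in H^0(2K-R)$. In particular $\ord_p\alpha+\ord_p\beta$ exceeds the multiplicity of $p$ in $A+A'$. Since $p$ is not in the support of $D$, it follows that
$$
W\subset H_{A+p}\qquad\text{or}\qquad W'\subset H_{A'+p}.
$$
In the first case $W$ is also the left kernel on $H_{A+p}\times H_{A'}$, so $e(A+p,A')=e(A,A')$. In the second case, symmetrically, $e(A,A'+p)=e(A,A')$.

Starting from $(0,0)$ and adding one point at a time, we reach a pair with $A+A'=R$ and $e(A,A')=e(0,0)$. By \eqref{E:hopf},
$$
2\dim H-\rk(Q_\xi|_{H\times H})=e(A,A')\le\dim H_A+\dim H_{A'}\le \dim H.
$$
Thus $Q_\xi$ is nondegenerate on $H$.
\end{proof}

As a first application we recover Sernesi's result on coverings of $\bP^1$ \cite[Theorem 1.4]{Se25}, in the form needed later.

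\begin{corollary}\label{C:rational}
If the image of $\varphi:C\to Y$ is a rational curve, then $\varphi$ has maximal variation.
\end{corollary}

\begin{proof}
The morphism $\varphi$ factors through a covering $f:C\to\bP^1$. Let $R$ be the ramification divisor of $f$. Then $\im(\mu_\varphi)\subset H^0(2K-R)$, so by \eqref{E:ann} all classes supported on $R$ lie in $\im(\kappa_\varphi)$. Apply Proposition \ref{P:support} with $D=0$ and $B$ equal to twice a general fibre of $f$.
\end{proof}

We close this section with the negative result. It combines the obstruction coming from $1$-forms on a surface \cite{FP22} with the method of controlling deformations of a curve by a surface on which it is very ample, as in \cite{FaPa96,Va06}.

\medskip
\noindent{\bf Proof of Proposition \ref{P:Pr}.}
Let $S$ be a nonsingular projective surface with $H^1(S,T_S)=0$ and $H^0(S,\Omega^1_S)\ne0$. Such surfaces exist: compact free quotients of the complex $2$-ball satisfy the first condition \cite{CV60}, and some of them have positive first Betti number \cite{Ka77}.

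Since $r\ge4$, a general projection of a high degree embedding of $S$ gives a nondegenerate immersion $\psi:S\to\bP^r$, injective outside a finite set. Its normal sheaf $N_\psi$ is locally free. Take $C\in|\psi^*\cO(m)|$ general, with $m\gg0$. Then $\varphi=\psi|_C$ is a nondegenerate embedding, and $H^1(S,N_\psi(-C))=0$ by Serre duality and Serre vanishing. So both maps
$$
H^0(S,\psi^*T_{\bP^r})\lra H^0(S,N_\psi)\lra H^0(C,N_\psi|_C)
$$
are surjective. From the exact sequence
$$
0\lra N_{C/S}\lra N_\varphi\lra N_\psi|_C\lra 0
$$
we see that $H^0(C,N_\varphi)$ is spanned by $H^0(C,N_{C/S})$ and by the image of $H^0(C,\varphi^*T_{\bP^r})$, which is $\ker(\kappa_\varphi)$. Hence $\im(\kappa_\varphi)=\im(\kappa_j)$, where $j:C\to S$ is the inclusion.

Let $0\ne\alpha\in H^0(S,\Omega^1_S)$. By the Lefschetz hyperplane theorem $j^*\alpha\ne0$. We have $j^*\alpha\cdot H^0(K)\subset\im(\mu_j)$, so by \eqref{E:ann} the form $j^*\alpha$ lies in the kernel of $Q_\xi$ for every $\xi\in\im(\kappa_\varphi)$.
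\hfill$\square$

\section{Trace forms}\label{S:trace}

Let $k\subset F$ be a finite extension of fields of characteristic zero, with trace $\Tr:F\to k$. Given a $k$-subspace $U\subset F$ and an element $c\in F$ with $\Tr(cU)=0$, consider the form $\Tr(cab)$ on $U$. If $1\in U$, then $1$ is in its kernel. It turns out that nothing else can force all these forms to be degenerate.

\begin{lemma}\label{L:trace}
If $1\notin U$, there is $c\in F$ such that $\Tr(cU)=0$ and the bilinear form $(a,b)\mapsto\Tr(cab)$ is nondegenerate on $U$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_m$ be a basis of the orthogonal space of $U$ for the trace pairing. Introduce indeterminates $t_1,\dots,t_m$ and put
$$
k'=k(t_1,\dots,t_m),\quad F'=F(t_1,\dots,t_m)=F\otimes_kk',\quad U'=U\otimes_kk',
$$
and $c=\sum t_ic_i$. We write $\Tr$ also for the trace of $F'$ over $k'$. Since the trace pairing is perfect,
\begin{equation}\label{E:Uprime}
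U'=\{b\in F' : \Tr(c_ib)=0\text{ for } i=1,\dots,m\}.
\end{equation}
The derivations $\partial_i=\partial/\partial t_i$ of $F'$ commute with $\Tr$ and preserve $U'$, and $\partial_ic=c_i$.

It is enough to prove that $\Tr(cab)$ is nondegenerate on $U'$. Indeed its determinant in a basis of $U$ is then a nonzero polynomial in the $t_i$, and $k$ is infinite. Suppose on the contrary that some $0\ne a\in U'$ satisfies
\begin{equation}\label{E:kernel}
\Tr(cab)=0\qquad\text{for all } b\in U'.
\end{equation}

We claim that $a^n\in U'$ for all $n\ge1$. Assume this for some $n\ge1$. Then also $\partial_i(a^n)=na^{n-1}\partial_ia\in U'$. Taking $b=a^n$ and $b=\frac1n\partial_i(a^n)$ in \eqref{E:kernel} gives
$$
\Tr(ca^{n+1})=0,\qquad \Tr(ca^n\partial_ia)=0.
$$
Differentiating the first identity and using the second we find
$$
0=\Tr(c_ia^{n+1})+(n+1)\Tr(ca^n\partial_ia)=\Tr(c_ia^{n+1})
$$
for all $i$. By \eqref{E:Uprime} we get $a^{n+1}\in U'$, and the claim follows by induction.

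Since $F'$ is a field, the minimal polynomial of $a$ over $k'$ has nonzero constant term. So $1$ is a $k'$-linear combination of positive powers of $a$. Therefore $1\in U'\cap F=U$, a contradiction.
\end{proof}

Over the algebraic closure of $k$ these forms have matrices $M\,\mathrm{diag}(c)\,M^t$ with $Mc=0$. Matrices of this kind govern the dual defect of toric varieties (see \cite[Lemma 3.7]{GST26}), and the lemma was suggested by the theorem that defective point configurations are Cayley configurations \cite{CC07,Es10,FI21}. The device of differentiating a kernel vector goes back to the work of Gordan and Noether on vanishing Hessians \cite{GN76}.

\section{IVHS and pencils of differentials}\label{S:pencil}

Let $\eta_1,\eta_2$ be rational differentials on $C$, linearly independent over $\bC$. They define a non-constant morphism and a space of rational quadratic differentials:
$$
h=\eta_1/\eta_2:C\lra\bP^1,\qquad J=\eta_1H^0(K)+\eta_2H^0(K).
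$$
We let $F=\bC(C)$ and $k=\bC(h)\subset F$. Taking the minimum of the multiplicities at each point, write
$$
\min\{\dv(\eta_1),\dv(\eta_2)\}=R-B,
$$
with $R$ and $B$ effective and with disjoint supports. The left side equals $\dv(\eta_2)-h^*(\infty)$. Hence for $s\in\bC$ we have
\begin{equation}\label{E:div}
\dv(\eta_1-s\eta_2)=R+h^*(s)-B.
\end{equation}
The relevant condition on the pencil $\langle\eta_1,\eta_2\rangle$ is the following:
\begin{equation}\tag{$*$}\label{E:star}
\eta_2 \text{ is not a $k$-linear combination of holomorphic differentials.}
\end{equation}

\begin{prop}\label{P:pencil}
If \eqref{E:star} holds, there is a class $\xi\in H^1(C,T_C)$ of variation $g$ which vanishes on $J\cap H^0(2K)$.
\end{prop}

\begin{proof}
Let $U\subset F$ be the $k$-subspace spanned by the functions $\alpha/\eta_2$, $\alpha\in H^0(K)$, and let $u=\dim_kU$. Condition \eqref{E:star} says that $1\notin U$. Let $c\in F$ be given by Lemma \ref{L:trace}.

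Choose a basis $\alpha_1,\dots,\alpha_g$ of $H^0(K)$ such that $\alpha_1/\eta_2,\dots,\alpha_u/\eta_2$ is a $k$-basis of $U$. There are rational functions $r_{ji}$ and $\delta\ne0$ of one variable such that
$$
\alpha_j=\sum_{i\le u}r_{ji}(h)\,\alpha_i\quad(j>u),\qquad
\det\Big(\Tr\big(c\,\alpha_i\alpha_j/\eta_2^2\big)\Big)_{i,j\le u}=\delta(h).
$$
Fix a general $s\in\bC$ and put $D=h^*(s)$. Then $D$ is reduced, and it avoids $R$, $B$, the poles of $c$, and the zeros and poles of $\eta_2$. Moreover $\delta$ and the $r_{ji}$ are regular at $s$, and $\delta(s)\ne0$.

\medskip
\emph{The class supported on $D$.} For $q\in H^0(2K)$ define
$$
\xi_1(q)=\sum_{p\in D}\big(c\,q/\eta_2^2\big)(p)=\Tr\big(c\,q/\eta_2^2\big)\big|_{h=s}.
$$
If $q=\eta_1\beta_1+\eta_2\beta_2$ with $\beta_1,\beta_2\in H^0(K)$, then
$$
q/\eta_2^2=h\cdot\beta_1/\eta_2+\beta_2/\eta_2\in U.
$$
Since $\Tr(cU)=0$, the class $\xi_1$ vanishes on $J\cap H^0(2K)$.

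Let $V$ be the $\bC$-span of $\alpha_1,\dots,\alpha_u$, and let $H=H^0(K-D)$. The form $Q_{\xi_1}$ is nondegenerate on $V$, where its determinant is $\delta(s)$, and its kernel contains $H$. So $V\cap H=0$. For $j>u$ the holomorphic differential $\alpha_j-\sum_ir_{ji}(s)\alpha_i$ vanishes on $D$. Therefore
$$
H^0(K)=V\oplus H.
$$

\medskip
\emph{The class supported on $R$.} By \eqref{E:star} the form $\eta_2$ is not holomorphic, so $B\ne0$. By \eqref{E:div} we have $R+D\sim K+B$. Proposition \ref{P:support} gives a class $\xi_2$ supported on $R$ such that $Q_{\xi_2}$ is nondegenerate on $H$. Both $\eta_1$ and $\eta_2$ vanish on $R$, so $J\cap H^0(2K)\subset H^0(2K-R)$, and $\xi_2$ vanishes on $J\cap H^0(2K)$.

\medskip
In a basis adapted to $V\oplus H$ we now have
$$
\det Q_{\xi_1+t\xi_2}=t^{g-u}\Big(\det(Q_{\xi_1}|_V)\det(Q_{\xi_2}|_H)+O(t)\Big).
$$
Hence $\xi=\xi_1+t\xi_2$ has the required properties for general $t\in\bC$.
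\end{proof}

We give two ways of checking the hypothesis.

\begin{lemma}\label{L:star}
Condition \eqref{E:star} holds in each of the following cases:
\begin{itemize}
\item[(I)] for some $s\in\bP^1$ and some $i\in\{1,2\}$, the residues of $\eta_i$ at the distinct points of $h^{-1}(s)$ have nonzero sum;
\item[(II)] $h^0(R)=1$, and no nonzero element of $\langle\eta_1,\eta_2\rangle$ is holomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\eta_2=\sum r_j(h)\alpha_j$, with $\alpha_j\in H^0(K)$ and $r_j$ rational functions of one variable.

(I) The trace $h_*$, from rational differentials on $C$ to rational differentials on $\bP^1$, is $k$-linear. It takes holomorphic forms to holomorphic forms, so $h_*\alpha_j=0$. Hence $h_*\eta_2=0$, and also $h_*\eta_1=h_*(h\eta_2)=0$. But the sum in the statement is the residue of $h_*\eta_i$ at $s$, a contradiction.

(II) Take $s\in\bC$ general and put $\alpha=\sum r_j(s)\alpha_j\in H^0(K)$. The form $\eta_2-\alpha$ has poles bounded by $B$ and vanishes on $h^*(s)$. By \eqref{E:div} the function $(\eta_2-\alpha)/(\eta_1-s\eta_2)$ belongs to $H^0(R)$, so it is a constant $\lambda$. Then
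$$
\alpha=-\lambda\eta_1+(1+\lambda s)\eta_2 .
$$
The two coefficients cannot both vanish, and this contradicts the hypothesis.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:toric}}\label{S:proof}

Let $Y$ be a nonsingular projective toric surface and let $\varphi:C\to Y$ be non-constant. In view of Corollary \ref{C:rational}, \emph{we assume throughout this section that $\ol C=\varphi(C)$ is not rational}. Then $\ol C$ meets the open torus, and no non-trivial character is constant on $\ol C$.

Let $x,y$ be a basis of the characters of the torus. We use the same letters for their pullbacks to $C$, and we consider on $C$ the differentials
$$
\eta_1=\frac{dx}{x},\qquad\eta_2=\frac{dy}{y}.
$$
Their poles are simple, and their residues at $p\in C$ form the vector
$$
\nu_p=(\ord_px,\ \ord_py)\in\bZ^2.
$$
The vectors $\nu_p$ span $\bQ^2$, because otherwise a non-trivial character $x^my^n$ would have no zeros or poles on $C$. Consequently
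\begin{equation}\label{E:nothol}
a\eta_1+b\eta_2\ \text{ has a pole for every } (a,b)\in\bC^2\setminus\{0\}.
\end{equation}
In particular $\eta_1,\eta_2$ are linearly independent, and we can use the notation of \S\ref{S:pencil}. The morphism $h$ is the logarithmic Gauss map of the curve.

\begin{lemma}\label{L:toric}
The morphism $\varphi$ has maximal variation if \eqref{E:star} holds. This is the case whenever there is a line $\ell\subset\bQ^2$ through the origin such that
\begin{equation}\label{E:line}
\sum_{p\,:\,\nu_p\in\ell}\nu_p\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Over the torus, a global section of $\varphi^*\Omega^1_Y\otimes\omega_C$ can be written as
$$
\frac{dx}{x}\otimes\beta_1+\frac{dy}{y}\otimes\beta_2 .
$$
Here $\beta_1,\beta_2$ are its contractions with $x\,\partial/\partial x$ and $y\,\partial/\partial y$. These vector fields are regular on all of $Y$, so $\beta_1,\beta_2\in H^0(K)$. Therefore
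$$
\im(\mu_\varphi)\subset J\cap H^0(2K).
$$
If \eqref{E:star} holds, the class of Proposition \ref{P:pencil} thus lies in $\im(\kappa_\varphi)$, by \eqref{E:ann}.

At a point $p$ with $\nu_p\ne0$, the value $h(p)\in\bP^1$ is the ratio $(\ord_px:\ord_py)$ of the residues. So the left side of \eqref{E:line} is the sum of the residues of $(\eta_1,\eta_2)$ on the fibre of $h$ over the point corresponding to $\ell$. The second assertion follows from Lemma \ref{L:star}(I).
\end{proof}

\noindent\emph{Proof of Theorem \ref{T:main}.}
Choose homogeneous coordinates $X_0,X_1,X_2$ such that $\ol C$ contains none of the three coordinate points, and put $x=X_1/X_0$, $y=X_2/X_0$. According as $\varphi(p)$ lies on $X_1=0$, on $X_2=0$ or on $X_0=0$, the vector $\nu_p$ equals
$$
(m_p,0),\qquad(0,m_p)\qquad\text{or}\qquad(-m_p,-m_p),
$$
where $m_p>0$ is the multiplicity of $p$ in the pullback of that line. At all other points $\nu_p=0$. For $\ell=\bQ\cdot(1,0)$ the sum in \eqref{E:line} is therefore $(d,0)$, with $d=\deg\varphi^*\cO(1)>0$. By Lemma \ref{L:toric}, $\varphi$ has maximal variation.
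\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{T:toric}.}
(a) The space $H^0(Y,T_Y)$ is spanned by the Lie algebra of the torus and by the vector fields attached to the Demazure roots \cite[\S3.4]{Od88}. Each of the latter has the form $\chi^m\partial_n$. Here $\partial_n$ is the invariant field given by the primitive generator $n$ of a ray of the fan, and $\chi^m$ is a character with $\langle m,n\rangle=-1$.

By hypothesis there is such a field. Take $y=\chi^{-m}$, and let $x$ generate the characters orthogonal to $n$. Then $x,y$ is a basis of the characters, and $\chi^m\partial_n=\partial/\partial y$. So $(x,y)\mapsto(x,y-b)$ extends to an automorphism of $Y$ for every $b\in\bC$. Composing $\varphi$ with it does not change $\im(\kappa_\varphi)$, and replaces the function $y$ on $C$ by $y-b$.

Let $\Sigma\subset C$ be the non-empty finite set of zeros and poles of $x$. For the composite morphism and $\ell=\bQ\cdot(0,1)$, the second coordinate of the sum in \eqref{E:line} is
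$$
\sum_{p\notin\Sigma}\ord_p(y-b)=-\sum_{p\in\Sigma}\ord_p(y-b).
$$
If $y$ has a pole in $\Sigma$, this is positive for $b\notin y(\Sigma)$. If $y$ has no pole in $\Sigma$, it is negative for $b\in y(\Sigma)$. In both cases Lemma \ref{L:toric} applies.

\smallskip
(b) Let $P$ be the Newton polygon of $\ol C$, and let $e$ be the degree of $C\to\ol C$. For a primitive $n\in\bZ^2$, let $l(n)$ be the lattice length of the edge of $P$ with inner normal $n$, or $0$ if there is no such edge. By the Newton--Puiseux theorem, the vectors $\nu_p$ which are positive multiples of $n$ add up to $e\,l(n)\,n$. Thus for $\ell=\bQ\cdot n$ the sum in \eqref{E:line} is
$$
e\,\big(l(n)-l(-n)\big)\,n.
$$
The function $l$ determines $P$ up to translation. As $P$ is not a translate of $-P$, we have $l(n)\ne l(-n)$ for some $n$, and Lemma \ref{L:toric} applies again.

\smallskip
(c) At a point $p$ of $R$ both $\eta_1$ and $\eta_2$ are regular, so $\nu_p=0$ and $\varphi(p)$ lies in the torus. There $dx/x$ and $dy/y$ form a frame of $\Omega^1_Y$, so $p$ has the same multiplicity in $R$ and in $R_\varphi$. Hence $R\le R_\varphi$, and $h^0(R)=1$. By \eqref{E:nothol} and Lemma \ref{L:star}(II), condition \eqref{E:star} holds, and we conclude by Lemma \ref{L:toric}.
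\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem{CV60} E. Calabi, E. Vesentini: On compact, locally symmetric K\"ahler manifolds, \emph{Ann. of Math.} 71 (1960), 472--507.

\bibitem{CP95} A. Collino, G. P. Pirola: The Griffiths infinitesimal invariant for a curve in its Jacobian, \emph{Duke Math. J.} 78 (1995), 59--88.

\bibitem{CC07} R. Curran, E. Cattani: Restriction of $A$-discriminants and dual defect toric varieties, \emph{J. Symbolic Comput.} 42 (2007), 115--135.

\bibitem{Es10} A. Esterov: Newton polyhedra of discriminants of projections, \emph{Discrete Comput. Geom.} 44 (2010), 96--148.

\bibitem{FaPa96} B. Fantechi, R. Pardini: On the Hilbert scheme of curves in higher-dimensional projective space, \emph{Manuscripta Math.} 90 (1996), 1--15.

\bibitem{FP22} F. F. Favale, G. P. Pirola: Infinitesimal variation functions for families of smooth varieties, arXiv:2108.02157.

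\bibitem{FI21} K. Furukawa, A. Ito: A combinatorial description of dual defects of toric varieties, arXiv:1605.05801.

\bibitem{GST26} M. Goertz, B. Sturmfels, S. Telen: The logarithmic $A$-discriminant, arXiv:2610.29204.

\bibitem{GT24} V. Gonz\'alez-Alonso, S. Torelli: General infinitesimal variations of Hodge structure of ample curves in surfaces, arXiv:2402.15158.

\bibitem{GN76} P. Gordan, M. Noether: Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, \emph{Math. Ann.} 10 (1876), 547--568.

\bibitem{Gr83} P. Griffiths: Infinitesimal variations of Hodge structure (III): determinantal varieties and the infinitesimal invariant of normal functions, \emph{Compositio Math.} 50 (1983), 267--324.

\bibitem{Ka77} D. Kazhdan: Some applications of the Weil representation, \emph{J. Analyse Math.} 32 (1977), 235--248.

\bibitem{Ni1} M. Nisse: Infinitesimal variations of Hodge structure for singular curves I, arXiv:2601.04410.

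\bibitem{Ni2} M. Nisse: Residues and infinitesimal Torelli for equisingular curves, arXiv:2601.12873.

\bibitem{Ni3} M. Nisse: Maximal infinitesimal variation of Hodge structure for singular curves, arXiv:2603.17242.

\bibitem{Od88} T. Oda: \emph{Convex Bodies and Algebraic Geometry}, Springer, 1988.

\bibitem{Se25} E. Sernesi: IVHS of nodal plane curves, arXiv:2512.12316.

\bibitem{Va06} R. Vakil: Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} 164 (2006), 569--590.

\bibitem{Zh25} J. Zhang: Trigonal curve with trigonal deformation of maximal rank, arXiv:2506.11450.

\end{thebibliography}

\end{document}
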